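\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rHL}{r_{\textit{HL}}}
\newcommand{\Ok}[1]{\mathcal{O}_{k}\bigl(#1\bigr)}

\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title[The Ces\`aro Average of Hardy-Littlewood numbers via finite sums]
{The Ces\`aro Average of Hardy-Littlewood numbers\\ via finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\rHL(n) = \sum_{m_1 + m_2^2 = n} \Lambda(m_1)$, where $\Lambda$ is von
Mangoldt's function. For $k > 1$, Languasco and Zaccagnini expanded the mean
\[
  \sum_{n \le N} \rHL(n) \frac{(1 - n/N)^k}{\Gamma(k + 1)}
\]
in terms of the zeros of $\zeta(s)$ and of Bessel functions of complex order.
We give a short proof of their formula, with error $\Ok{1}$, which works for
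every $k > 0$. The formula includes a term of order $N^{1/2}$ that is missing
from their original statement and that they supplied later. The proof adds up
finitely many copies of the classical explicit formula and then applies Poisson
summation. We also show that the resulting double series converges absolutely
for $k > 1/2$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the work of Languasco and Zaccagnini on sums of a prime and
a square, the Hardy-Littlewood numbers. In \cite{LZ2013} they found an explicit
formula for the Ces\`aro mean of order $k > 1$ of
\[
  \rHL(n) = \sum_{\substack{m_1 + m_2^2 = n \\ m_1, m_2 \ge 1}} \Lambda(m_1),
\]
and in \cite{LZ2019} they corrected and generalised it. Our aim is to reach
the formula by a shorter route, which also widens the range of $k$. Throughout,
$\rho$ ranges over the non-trivial zeros of $\zeta(s)$, counted with
multiplicity, and $J_\nu$ is the Bessel function of the first kind. We prove
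the following.

\begin{Theorem}
\label{main}
For every real $k > 0$ and every integer $N \ge 2$,
\begin{align}
\notag
  \sum_{n \le N} & \rHL(n) \frac{(1 - n/N)^k}{\Gamma(k + 1)}
  =
  \frac{\pi^{1/2}}2 \frac{N^{3/2}}{\Gamma(k + 5/2)}
  -
  \frac 12 \frac{N}{\Gamma(k + 2)}
  -
  \frac{\pi^{1/2}}2
  \sum_{\rho} \frac{\Gamma(\rho) N^{1/2 + \rho}}{\Gamma(k + 3/2 + \rho)} \\
\notag
  &+
  \frac 12 \sum_{\rho} \frac{\Gamma(\rho) N^{\rho}}{\Gamma(k + 1 + \rho)}
  +
  \frac{N^{3/4 - k/2}}{\pi^{k + 1}}
  \sum_{\ell \ge 1} \frac{J_{k + 3/2}(2 \pi \ell N^{1/2})}{\ell^{k + 3/2}} \\
\notag
  &-
  \frac{N^{1/4 - k/2}}{\pi^k}
  \sum_{\rho} \Gamma(\rho) \frac{N^{\rho/2}}{\pi^\rho}
  \sum_{\ell \ge 1}
    \frac{J_{k + 1/2 + \rho}(2 \pi \ell N^{1/2})}{\ell^{k + 1/2 + \rho}} \\
\label{formula}
  &-
  \log(2\pi)
  \Bigl(
    \frac{\pi^{1/2}}2 \frac{N^{1/2}}{\Gamma(k + 3/2)}
    +
    \frac{N^{1/4 - k/2}}{\pi^k}
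    \sum_{\ell \ge 1} \frac{J_{k + 1/2}(2 \pi \ell N^{1/2})}{\ell^{k + 1/2}}
  \Bigr)
  +
  \Ok{1}.
\end{align}
The Bessel term on the last line is itself $\Ok{1}$. All the series converge,
the double series being summed in the order shown. If $k > 1/2$ they converge
absolutely, and the double series does so jointly in $\rho$ and $\ell$.
\end{Theorem}

Theorem~1 of \cite{LZ2013} asserts \eqref{formula} for $k > 1$ without the
multiple of $\log(2\pi)$. That multiple has exact order $N^{1/2}$, so the
statement is false as printed: the residue of
$-(\zeta'/\zeta)(s) \Gamma(s) z^{-s}$ at $s = 0$ is missing from Lemma~1 there.
The oversight is known, and it has been repaired in two ways. In
\cite[Theorem~2.3]{Languasco2016} the error term is enlarged to $\Ok{N^{1/2}}$,
while \cite[Theorem~1.1]{LZ2019} contains \eqref{formula} itself for $k > 1$.
Both corrected statements follow from Theorem~\ref{main}.

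The proofs in \cite{LZ2013, LZ2019}, and their extension to several summands by
Cantarini, Gambini and Zaccagnini \cite{CGZ2022}, rest on Laplace inversion of
a product of infinite exponential sums. They require an explicit formula for
$\sum \Lambda(m) e^{-mz}$ that is uniform near the imaginary axis, and the
transformation law of the theta function. Most of the labour goes into moving
series over $\rho$ and $\ell$ across the inversion integral, and this is where
\cite{LZ2013, LZ2019} need $k > 1$. A second approach, due to Cantarini,
Gambini and Zaccagnini \cite{CGZ2025}, gives a formula of similar shape for a
prime plus an arbitrary power, with general weights. There one first expands
the Laplace convolution of the two summatory functions, and then transfers the
expansion to the weighted mean by a two-variable Abel identity involving the
second derivative of the weight.

We use neither a generating function for $\rHL$ nor a convolution integral. We
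fix the square $m^2$ and apply the classical explicit formula, already carrying
the weight of order $k$, at the point $N - m^2$. As $m$ takes finitely many
values, the sums over $m$ and $\rho$ commute. Each zero then comes with the
finite sum $\sum_m (1 - m^2/N)^{k + \rho}$, and Poisson summation converts this
sum exactly into the three terms of \eqref{formula} belonging to that zero. No
series over $\rho$ or $\ell$ has to be integrated term by term. The only
property of Bessel functions that we use is Poisson's integral
\begin{equation}
\label{bessel}
  J_\nu(u)
  =
  \frac{2 (u/2)^{\nu}}{\pi^{1/2} \Gamma(\nu + 1/2)}
  \int_0^1 (1 - v^2)^{\nu - 1/2} \cos(uv) \, \dx v
  \qquad (\Re(\nu) > -1/2, \ u > 0),
\end{equation}
for which see Watson \cite[\S3.3]{Watson}. Joint absolute convergence of the
double series plays no part in the derivation. Since it is established in
\cite{LZ2013} for $k > 1$, we prove it separately in \S\ref{absolute}.

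The individual ingredients are not new. Lemma~\ref{explicit} below is
classical; it appears as formula (2.34) in the arXiv version of the paper of
Br\"udern, Kaczorowski and Perelli \cite{BKP2019}, who treat the Goldbach
analogue for all $k > 0$ and likewise begin by fixing one summand. For the same
problem, Cantarini \cite[\S4]{Cantarini2018} suggests inserting a weighted
explicit formula and summing term by term. Identity \eqref{Q-eval} is the
one-dimensional case of the familiar Bessel expansions for lattice point sums;
compare Chandrasekharan and Narasimhan \cite{CN1961}. In \S\ref{absolute} we
borrow Hardy's proof \cite{Hardy1936} of Carlson's inequality. All three are
proved here in the form we need.

\section{Settings}
\label{settings}

Until \S\ref{absolute}, $k$ is any positive real number. For $x > 0$ and
$s = \sigma + i\tau$ put
\[
  \psi_k(x) = \sum_{n < x} \Lambda(n) \frac{(x - n)^k}{\Gamma(k + 1)}
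  \qquad\text{and}\qquad
  G(s) = \frac{\Gamma(s)}{\Gamma(k + 1 + s)}.
\]
Let $R_k(N)$ denote the left-hand side of \eqref{formula}. Sorting the
representations according to the square gives
\begin{equation}
\label{start}
  R_k(N) = N^{-k} \sum_{1 \le m < N^{1/2}} \psi_k(N - m^2).
\end{equation}

Stirling's formula shows that
\begin{equation}
\label{G-bound}
  G(s) \ll_k |\tau|^{-k-1}
  \qquad (-1/2 \le \sigma \le 2, \ |\tau| \ge 1).
\end{equation}
The zeros satisfy $0 < \Re(\rho) < 1$, and $\mathcal{O}(T \log T)$ of them have
$|\Im(\rho)| \le T$, for $T \ge 2$; see \cite[Chapters 13 and 15]{Davenport}.
Hence
\begin{equation}
\label{zero-sum}
  \sum_{\rho} |G(\rho)| \, |\rho|^{\alpha} < \infty
  \qquad (0 \le \alpha < k).
\end{equation}

Finally, for $\Re(w) > 0$ and $t \in \R$ we define
\[
  f_w(t)
  =
  \begin{cases}
    (1 - t^2/N)^w & \text{if $|t| < N^{1/2}$,} \\
    0             & \text{otherwise,}
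  \end{cases}
  \qquad\text{and}\qquad
  Q(w) = \sum_{1 \le m < N^{1/2}} f_w(m).
\]
Fourier transforms are normalised by
$\widehat{g}(\ell) = \int_{\R} g(t) e^{-2\pi i \ell t} \, \dx t$. Since
$|f_w| \le 1$, we have
\begin{equation}
\label{trivial}
  |Q(w)| \le N^{1/2}
  \qquad\text{and}\qquad
  |\widehat{f}_w(0)| \le 2 N^{1/2}.
\end{equation}

\section{Inserting zeros}

We apply Lemma~\ref{explicit} of \S\ref{lemma} to each term of \eqref{start}.
The error terms contribute
\[
  \ll_k
  N^{-k} \sum_{1 \le m < N^{1/2}} (N - m^2)^{k - 1/2}
  \le
  \sum_{1 \le m < N^{1/2}} \frac1{(N - m^2)^{1/2}}
  \le
  1 + \int_0^{N^{1/2}} \frac{\dx t}{(N - t^2)^{1/2}}
  =
  1 + \frac{\pi}2.
\]
Indeed, in the second sum the last term is at most $1$ because $N$ is an
integer, and every other term is at most the integral over $[m, m + 1]$. In the
main terms we write $N^{-k} (N - m^2)^{k + s} = N^s f_{k + s}(m)$, with $s = 1$,
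$\rho$ and $0$. Adding finitely many absolutely convergent series, we obtain
\begin{equation}
\label{compact}
  R_k(N)
  =
  N \frac{Q(k + 1)}{\Gamma(k + 2)}
  -
  \sum_{\rho} \Gamma(\rho) N^{\rho} \frac{Q(k + \rho)}{\Gamma(k + 1 + \rho)}
  -
  \log(2\pi) \frac{Q(k)}{\Gamma(k + 1)}
  +
  \Ok{1}.
\end{equation}

\section{Evaluation of $Q(w)$ and proof of the formula}
\label{evaluation}

Fix $w$ with $\Re(w) > 0$. The function $f_w$ is continuous on $\R$, and its
derivative
\begin{equation}
\label{derivative}
  f_w'(t) = -\frac{2wt}{N} \Bigl( 1 - \frac{t^2}{N} \Bigr)^{w - 1}
  \qquad (|t| < N^{1/2})
\end{equation}
is integrable, so $f_w$ is absolutely continuous. The locally finite sum
$\sum_{m \in \Z} f_w(t + m)$ is therefore a continuous $1$-periodic function of
bounded variation on $[0, 1]$, with Fourier coefficients $\widehat{f}_w(\ell)$.
By the Dirichlet-Jordan theorem \cite[Chapter II, \S8]{Zygmund}, such a
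function is everywhere the limit of the symmetric partial sums of its Fourier
series. Taking $t = 0$ and recalling that $f_w$ is even, we get the Poisson
summation formula
\begin{equation}
\label{poisson}
  Q(w)
  =
  \frac12 \widehat{f}_w(0) - \frac12 + \sum_{\ell \ge 1} \widehat{f}_w(\ell).
\end{equation}
The substitution $t = N^{1/2} v$ gives
\[
  \widehat{f}_w(\ell)
  =
  2 N^{1/2} \int_0^1 (1 - v^2)^w \cos(2 \pi \ell N^{1/2} v) \, \dx v.
\]
For $\ell = 0$ this is a Beta integral, and for $\ell \ge 1$ we use
\eqref{bessel} with $\nu = w + 1/2$. Thus
\begin{equation}
\label{coefficients}
  \frac{\widehat{f}_w(0)}{\Gamma(w + 1)}
  =
  \frac{\pi^{1/2} N^{1/2}}{\Gamma(w + 3/2)},
  \qquad
  \frac{\widehat{f}_w(\ell)}{\Gamma(w + 1)}
  =
  \frac{N^{1/4 - w/2}}{\pi^w}
  \frac{J_{w + 1/2}(2 \pi \ell N^{1/2})}{\ell^{w + 1/2}},
\end{equation}
and \eqref{poisson} reads
\begin{equation}
\label{Q-eval}
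  \frac{Q(w)}{\Gamma(w + 1)}
  =
  \frac{\pi^{1/2}}2 \frac{N^{1/2}}{\Gamma(w + 3/2)}
  -
  \frac1{2 \Gamma(w + 1)}
  +
  \frac{N^{1/4 - w/2}}{\pi^w}
  \sum_{\ell \ge 1} \frac{J_{w + 1/2}(2 \pi \ell N^{1/2})}{\ell^{w + 1/2}}.
\end{equation}

Now substitute \eqref{Q-eval} into \eqref{compact}. By \eqref{trivial}, the
left-hand side of \eqref{poisson} and the first two terms on its right are
$\mathcal{O}(N^{1/2})$ uniformly in $w$, and hence so is the third. In view of
\eqref{zero-sum} with $\alpha = 0$, the series
$\sum_\rho G(\rho) N^\rho Q(k + \rho)$ in \eqref{compact} therefore splits into
three absolutely convergent series over $\rho$. These give the third, fourth and
sixth terms of \eqref{formula}. The value $w = k + 1$ gives the first, second
and fifth terms. The value $w = k$ gives the last line, together with the
constant $\log(2\pi) / (2\Gamma(k + 1))$, which goes into the error term. This
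proves \eqref{formula} and the convergence of its series.

Moreover, $f_k$ decreases from $1$ to $0$ on $[0, N^{1/2}]$, so $Q(k)$ differs
from $\int_0^\infty f_k(t) \, \dx t = \frac12 \widehat{f}_k(0)$ by at most $1$.
By \eqref{poisson} we have $\sum_{\ell \ge 1} \widehat{f}_k(\ell) \ll 1$, and
so the Bessel term on the last line of \eqref{formula} is $\Ok{1}$.

\section{A lemma}
\label{lemma}

Here is the explicit formula used above, with its usual proof.

\begin{Lemma}
\label{explicit}
For $k > 0$ and $x \ge 1$,
\[
  \psi_k(x)
  =
  \frac{x^{k + 1}}{\Gamma(k + 2)}
  -
  \sum_{\rho} G(\rho) x^{k + \rho}
  -
  \log(2\pi) \frac{x^k}{\Gamma(k + 1)}
  +
  \Ok{x^{k - 1/2}}.
\]
\end{Lemma}

\begin{proof}
By Euler's Beta integral, $G(s)$ is the Mellin transform of the continuous
function $\max(1 - y, 0)^k / \Gamma(k + 1)$, and by \eqref{G-bound} it is
integrable on the line $\sigma = 2$. We apply Mellin inversion at $y = n/x$,
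multiply by $\Lambda(n) x^k$ and sum over $n$. As $\sum \Lambda(n) n^{-2}$
converges, this yields
\[
  \psi_k(x)
  =
  \frac1{2\pi i}
  \int_{2 - i\infty}^{2 + i\infty}
    \Bigl( -\frac{\zeta'}{\zeta}(s) \Bigr) G(s) x^{k + s} \, \dx s.
\]
There are arbitrarily large $T$ such that
$(\zeta'/\zeta)(\sigma \pm iT) \ll \log^2 T$ uniformly for
$-1 \le \sigma \le 2$; see \cite[Chapter 17]{Davenport}. We move the line of
integration to $\sigma = -1/2$ along such heights. The horizontal segments
contribute $\ll_{k,x} T^{-k-1} \log^2 T$, which tends to $0$. The poles crossed
are $s = 1$, the zeros $\rho$, and the pole of $G$ at $s = 0$. Since
$(\zeta'/\zeta)(0) = \log(2\pi)$, their residues are the displayed terms, and
the series converges absolutely by \eqref{zero-sum}. On $\sigma = -1/2$ the
functional equation gives
\[
  \frac{\zeta'}{\zeta}(s)
  =
  \log(2\pi) + \frac{\pi}2 \cot \frac{\pi s}2
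  - \frac{\Gamma'}{\Gamma}(1 - s) - \frac{\zeta'}{\zeta}(1 - s)
  \ll
  \log(|\tau| + 2),
\]
so by \eqref{G-bound} the integral over this line is $\Ok{x^{k - 1/2}}$.
\end{proof}

\section{Absolute convergence of the Bessel series}
\label{absolute}

Only the last assertion of Theorem~\ref{main} remains, so assume that $k > 1/2$.
If $g \in L^2(\R)$ vanishes outside $[-N^{1/2}, N^{1/2}]$, then for each $t$ at
most $3 N^{1/2}$ of the numbers $g(t + m)$, $m \in \Z$, are non-zero. Parseval's
identity and the Cauchy-Schwarz inequality give
\[
  \sum_{\ell \in \Z} |\widehat{g}(\ell)|^2
  =
  \int_0^1 \Bigl| \sum_{m \in \Z} g(t + m) \Bigr|^2 \dx t
  \le
  3 N^{1/2} \int_{\R} |g(t)|^2 \, \dx t.
\]
Let $\Re(w) \ge k$. We take $g = f_w$ and then $g = f_w'$, whose Fourier
transform is $2 \pi i \ell \widehat{f}_w(\ell)$. By \eqref{derivative},
\[
  \sum_{\ell \ge 1} |\widehat{f}_w(\ell)|^2 \ll N
  \qquad\text{and}\qquad
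  \sum_{\ell \ge 1} \ell^2 |\widehat{f}_w(\ell)|^2
  \ll
  |w|^2 \int_0^1 (1 - v^2)^{2k - 2} \, \dx v
  \ll_k
  |w|^2,
\]
the integral being finite because $k > 1/2$. Put $L = |w| N^{-1/2}$. Since
$\sum_{\ell \ge 1} (L^2 + \ell^2)^{-1} \le \pi / (2L)$, a second use of the
Cauchy-Schwarz inequality gives
\begin{equation}
\label{carlson}
  \Bigl( \sum_{\ell \ge 1} |\widehat{f}_w(\ell)| \Bigr)^2
  \le
  \frac{\pi}{2L} \sum_{\ell \ge 1} (L^2 + \ell^2) |\widehat{f}_w(\ell)|^2
  \ll_k
  N^{1/2} |w|.
\end{equation}
With $w = k$ and $w = k + 1$ this settles the two single Bessel series, and the
single series over $\rho$ were dealt with in \S\ref{evaluation}. By
\eqref{coefficients}, the general term of the double series in \eqref{formula},
including the factor in front, is $-G(\rho) N^{\rho} \widehat{f}_{k + \rho}(\ell)$.
From \eqref{carlson}, and \eqref{zero-sum} with $\alpha = 1/2$, we conclude that
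\[
  \sum_{\rho} \sum_{\ell \ge 1}
    \bigl| G(\rho) N^{\rho} \widehat{f}_{k + \rho}(\ell) \bigr|
  \ll_k
  N^{5/4} \sum_{\rho} |G(\rho)| \, |\rho|^{1/2}
  <
  \infty.
\]
The proof of Theorem~\ref{main} is complete. \qed

\end{document}
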